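\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euc}{\mathfrak c}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Free ideals and Galois scaffolding]{Free ideals require Galois
scaffolding for almost all ramification numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11S15, 11R33}
\keywords{Ramification, Galois module structure, associated order}

\begin{abstract}
Galois scaffolding is a tool for proving that ideals in fully ramified
$p$-extensions of local fields are free over their associated orders. We
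prove a converse. Consider such an extension in characteristic $p$, with any
Galois group and with integral upper ramification numbers. Unless the
residue of its largest break modulo its degree lies in an explicit set of
density zero, it has a free ideal if and only if it has a Galois
scaffolding. Outside that set we obtain a necessary and sufficient condition
for the valuation ring to be free. The results extend to characteristic $0$
when the absolute ramification is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension of local fields with group $G$. By
the Normal Basis Theorem, $L$ is free over $K[G]$. For an ideal $\euP_L^h$,
the only order over which the same can be true is the associated order
$$\euA_h=\{\xi\in K[G]:\xi\euP_L^h\subseteq\euP_L^h\}.$$
Call the ideal {\em free} if it is free over $\euA_h$. The local Leopoldt
problem asks which ideals are free, and above all whether $\euO_L$ is.

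For fully ramified $p$-extensions, Elder \cite{Eld} proposed an approach
through {\em Galois scaffolding}: a basis of $K[G]$ whose effect on
valuations can be followed exactly. A scaffolding of sufficient precision
reduces the problem to a computation with ramification numbers
\cite{BE,BCE}, and in characteristic $p$ there are extensions with a
scaffolding for every $p$-group \cite{EK}. These extensions are rare,
however. In this paper we ask whether the method misses anything. Must an
extension with a free ideal have a scaffolding?

\paragraph{\bf Prototype: Cyclic extensions of degree $p$}
In characteristic $p$, every ramified cyclic extension of degree $p$ has a
scaffolding. Its valuation ring is free exactly when the least residue of
its break modulo $p$ divides $p-1$ \cite{Aib,dST}. In degree $p^n$ one may
therefore hope for an answer in two parts: there is a scaffolding, and one
residue modulo $p^n$ satisfies a numerical condition. We show that this is
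the answer for almost every residue.

The closest earlier work is Bondarko's. He solved the problem for $\euO_L$
in abelian extensions whose different is generated by an element of $K$
\cite{Bon00}. He then introduced {\em semistable} extensions \cite{Bon02},
which Keating showed to be those with a scaffolding \cite{Kea}. Under
additional hypotheses he proved that an abelian extension with a free ideal
is semistable, and he showed by example that some hypothesis is needed
\cite{Bon02,Bon07}. Our main theorem allows nonabelian groups, and its
exceptional set depends on neither the ideal nor the degree. We have not
determined how far the two sets of hypotheses overlap in the abelian case.

\subsection{Notation}
Let $K=\bF((t))$, with $\bF$ perfect of characteristic $p$. Let $L/K$ be a
fully ramified Galois extension of degree $N=p^n>1$, with group $G$. We use
the normalized valuation $v$ of $L$ on all of its subfields, so $v(t)=N$.
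Let $b_1\leq\cdots\leq b_n$ be the lower ramification numbers, with
multiplicity. They are prime to $p$. {\em We assume throughout that the
upper ramification numbers are integers}, or equivalently that
$b_m\equiv b_n\bmod p^m$ for all $m$. By the Hasse--Arf Theorem this is
automatic for abelian $G$.

Write $r(a)$ for the least nonnegative residue of $a$ modulo $N$, and put
$$b=r(b_n),\qquad u=r(b-h),$$
where $\euP_L^h$ is the ideal under consideration. So $u=b$ for $\euO_L$.
The base $p$ digit of $a$ in position $l$ is $a_{(l)}$, so that
$a=\sum a_{(l)}p^l$. We use Lucas's theorem on binomial coefficients without
comment.

\subsection{Galois scaffolding and the numerical condition}
We say that $L/K$ {\em has a Galois scaffolding} if
\begin{equation}\label{scaf}
v(\xi z)-v(z)\geq v(\xi\rho)-v(\rho)
\end{equation}
for all $\xi\in K[G]$, all $z\in L^\times$ and all $\rho\in L$ with
$v(\rho)\equiv b\bmod N$. By \cite[Cor.~4.6]{Kea}, this holds if and only if
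$L/K$ has a Galois scaffold of precision at least $1$ in the sense of
\cite{BCE}, and if and only if $L/K$ is semistable.

The numerical condition is
\begin{equation}\label{num}
r(ab+u)+r(a'b+u)\geq u\quad
\text{whenever $0\leq a,a'<N$ add without carry.}
\end{equation}
This restates the condition ``$w(s)=d(s)$ for all $s$'' of
\cite[Thm.~3.1]{BCE}. For $u=b$ it is Miyata's condition \cite{Miy}, which
holds whenever $b$ divides $p^e-1$ for some $1\leq e\leq n$
\cite{Byo,BE}.

\subsection{Results}

\begin{theorem}\label{main}
For each prime $p$ there is an explicit set $\cE$ of positive integers,
with $O(x^{16/17})$ elements below $x$, such that the following hold
whenever $b\notin\cE$.
\begin{enumerate}
\item[(i)] Some ideal of $L$ is free if and only if $L/K$ has a Galois
scaffolding.
\item[(ii)] $\euO_L$ is free if and only if $L/K$ has a Galois scaffolding
and \eqref{num} holds with $u=b$.
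\item[(iii)] More generally, suppose that $u\leq b$, or that $b>p^{9n/10}$,
or that $G$ is elementary abelian. Then $\euP_L^h$ is free if and only if
$L/K$ has a Galois scaffolding and \eqref{num} holds.
\end{enumerate}
\end{theorem}

Thus, for all but a proportion $O(p^{-n/17})$ of the residues $b$ modulo
$p^n$, the theorem decides the freeness of every ideal in every extension.
For the valuation ring of an abelian extension there is also a range of $b$
with no exceptions.

\begin{theorem}\label{abelian}
Let $p\geq5$ and let $G$ be abelian. Suppose that $b\geq10p$ and
$4b^3\leq p^{n-1}$. Then $\euO_L$ is free if and only if $L/K$ has a Galois
scaffolding and \eqref{num} holds with $u=b$.
\end{theorem}

Every $b$ divides some $p^e-1$. Hence

\begin{corollary}
Fix $b\notin\cE$. For all large $n$, $\euO_L$ is free if and only if $L/K$
has a Galois scaffolding. For abelian extensions with $p\geq5$, the same is
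true of every $b\geq10p$.
\end{corollary}

\begin{corollary}\label{zero}
Theorems \ref{main} and \ref{abelian} also hold over a complete discretely
valued field of characteristic $0$ with perfect residue field of
characteristic $p$, provided that $v(p)\geq2d+2N$, where $\euP_L^d$ is the
different of $L/K$.
\end{corollary}

These results do not settle the local Leopoldt problem for every $b$. Our
set $\cE$ is surely too large: it contains all $b<p^{48}$, so
Theorem~\ref{main} concerns large degrees. On the other hand, no finite set
can replace it, as we show in \S7.

The proof locates a layer of $L/K$ at which the scaffolding fails. The
Frobenius map forces the error there to involve only three base $p$ digits,
and forces its size into a short list of congruence classes (\S3, \S4). The
other digits remain at our disposal. We use them to move the error across
the boundary of any given ideal (\S5).

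\section{Towers of cyclic extensions of degree $p$}

Refine the ramification filtration of $G$ to a series with quotients of
order $p$. The series is central \cite[IV \S2]{Ser}. Its fixed fields
$K=K_0\subset\cdots\subset K_n=L$ satisfy $K_m=K_{m-1}(x_m)$, where
$$x_m^p-x_m=\beta_m\in K_{m-1},\qquad
v(x_m)=-p^{n-m}b_m\equiv-p^{n-m}b\bmod N.$$
As in \cite{dST,Eld}, we work with binomial coefficients. For
$0\leq a<p^m$ let
$$\rho_{m,a}=\prod_{l=0}^{m-1}\binom{x_{m-l}}{p-1-a_{(l)}},
\qquad\text{so that}\quad v(\rho_{m,a})\equiv(a+1)p^{n-m}b\bmod N.$$
Hilbert's formula for the different gives, for $z\in K_m^\times$,
\begin{equation}\label{trace}
v(\Tr_{K_m/K}z)\geq v(z)-v(\rho_{m,0}),
\end{equation}
with equality exactly when $v(z)\equiv v(\rho_{m,0})\bmod N$.

The augmentation ideal of $K[\Gal(K_m/K)]$ is nilpotent. So any element of
nonzero trace, such as $\rho_{m,0}$, generates a normal basis (compare
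\cite{Tho}). Define $\Theta_{m,a}\in K[\Gal(K_m/K)]$ by
$\Theta_{m,a}\rho_{m,0}=\rho_{m,a}$, and put
$$\delta_m(a,a')=v(\rho_{m,a})+v(\rho_{m,a'})-v(\rho_{m,0})
-v(\Theta_{m,a}\rho_{m,a'})\in\mathbb Z\cup\{-\infty\}.$$
Write $\rho=\rho_{n,0}$ and $\delta=\delta_n$. If any $\delta(a,a')$ is
positive, then \eqref{scaf} fails. Let $w(z)=v(z)-v(\rho)$. Up to a power
of $t$, the ideal $\euP_L^h$ is
$$I=\{z\in L:w(z)\geq-u\}.$$

\begin{lemma}\label{test}
$I$ is free if and only if $\xi I\subseteq I$ for every $\xi\in K[G]$ with
$\xi\rho\in I$. In that case, for all $a,a'$,
\begin{equation}\label{ineq}
r(ab+u)+r(a'b+u)\geq u+\delta(a,a').
\end{equation}
\end{lemma}
\begin{proof}
The stated condition says that $I=\euA_h\rho$, so it implies freeness.
Conversely let $I=\euA_h\eta$, and write $\rho=\xi\eta$ with
$\xi\in\euA_h$. By \eqref{trace}, $\Tr\rho$ generates $\Tr I$. So the
augmentation of $\xi$ is a unit of $\euO_K$. Since $\xi$ differs from its
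augmentation by a nilpotent element, $\xi$ is a unit of $\euA_h$. Hence
$I=\euA_h\rho$.

Now scale $\Theta_{n,a}$ and $\rho_{n,a'}$ by powers of $t$ to get $\xi$ and
$z$ with $w(\xi\rho)=r(ab+u)-u$ and $w(z)=r(a'b+u)-u$. Then $\xi z\in I$,
which is \eqref{ineq}.
\end{proof}

Consider one step $K_{m+1}/K_m$. Let $\nu=\sigma-1$, where $\sigma$ fixes
$K_m$ and $\sigma x_{m+1}=x_{m+1}+1$. Then $\nu$ is central. The elements
$e_c=\binom{x_{m+1}}{p-1-c}=\nu^ce_0$, for $0\leq c<p$, form a basis over
$K_m$. The valuation of $\sum e_cy_c$, with $y_c\in K_m$, is the least
valuation of a term.

Choose a lift $\tilde\tau$ to $K_{m+1}$ of each $\tau\in\Gal(K_m/K)$, with
$\tilde1=1$, and extend linearly. By centrality,
$\Delta(\tau)=\tilde\tau x_{m+1}-x_{m+1}$ lies in $K_m$. Vandermonde's
identity gives, for $y\in K_m$,
\begin{equation}\label{vander}
\tilde\tau(e_0y)\equiv e_0\,\tau y+e_1\Delta(\tau)\,\tau y
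\bmod\nu^2K_{m+1}.
\end{equation}
Evaluating at $\rho_{m+1,0}=e_0\rho_{m,0}$, we find that
\begin{equation}\label{lift}
\Theta_{m+1,pa}\equiv\widetilde\Theta_{m,a}\bmod\nu,\qquad
\Theta_{m+1,c+pa}=\nu^c\,\Theta_{m+1,pa}.
\end{equation}

\begin{lemma}\label{descent}
If $c,c'\geq0$ and $c+c'<p$, then
$\delta_{m+1}(c+pa,c'+pa')\geq\delta_m(a,a')$.
\end{lemma}
\begin{proof}
By \eqref{vander} and \eqref{lift}, the coefficient of $e_{c+c'}$ in
$\Theta_{m+1,c+pa}\rho_{m+1,c'+pa'}$ is $\Theta_{m,a}\rho_{m,a'}$. Moreover
$v(e_{c+c'})=v(e_c)+v(e_{c'})-v(e_0)$.
\end{proof}

Since $\delta_0(0,0)=0$, we have $\delta(a,a')\geq0$ whenever $a$ and $a'$
add without carry. So \eqref{ineq} yields the following, with no hypothesis
on $b$ and no scaffolding.

\begin{proposition}\label{necessary}
If $\euP_L^h$ is free, then \eqref{num} holds.
\end{proposition}

\section{Galois scaffolding}

In this section we describe scaffolding through leading terms in a tensor
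square. The use of the tensor square and of its coefficientwise product is
due to Bondarko \cite{Bon00,Bon02}; see also \cite{BLP}.

Fix $1\leq m\leq n$. Put $M=K_m$, $q=p^m$, $\Gamma=\Gal(M/K)$ and $x=x_m$.
Identify $R=M\otimes_KM$ with the ring of functions $\Gamma\to M$, by
$(y\otimes y')(\tau)=y\,\tau y'$. It acts on $M$ by
$f\cdot z=\sum_\tau f(\tau)\tau z$, so that
$(y\otimes y')\cdot z=y\Tr(y'z)$. The subring $B$ of $K$-valued functions
acts as $K[\Gamma]$. Products in $R$ are always pointwise.

Give $R$ the tensor product valuation: $v(f)\geq c$ when $f$ is a sum of
tensors $y\otimes y'$ with $v(y)+v(y')\geq c$. Let $X$ be the class of $x$
in the associated graded ring $\gr M$. Then $1,X,\ldots,X^{q-1}$ is a basis
of $\gr M$ over $\gr K=\bF[t^{\pm1}]$, and $X^q\in\gr K$. In
$\gr R=\gr M\otimes_{\gr K}\gr M$ write $X$ for $X\otimes1$, and put
$Y=1\otimes X$ and $T=Y/X$. The leading term of a nonzero $f\in R$ is a
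power of $t$ times
$$X^k\varphi(T),\qquad 0\leq k<q,\quad\varphi\in\bF[T]/(T^q-1).$$
Call $k$ the {\em weight} of $f$, so that $v(f)\equiv kv(x)\bmod N$. Call
$\varphi$, taken up to a nonzero scalar, the {\em symbol} of $f$. We write
$[T^a]\varphi$ for its coefficient of $T^a$, and define $\varphi_s$ by
$\varphi=\sum_{s<q}\varphi_s(T-1)^s$. Put $\varphi_s=0$ for $s\geq q$.

By \eqref{trace}, the map induced on $\gr M$ by the trace kills $X^j$ unless
$j\equiv-1\bmod q$. Therefore
\begin{equation}\label{act}
v(f\cdot z)\geq v(f)+v(z)-v(\rho_{m,0}).
\end{equation}
If $v(z)\equiv v(\rho_{m,a})\bmod N$, then the class of $z$ is a multiple of
$X^{-1-a}$, and equality holds in \eqref{act} exactly when
$[T^a]\varphi\neq0$.

Call $M$ {\em aligned} if $B$ contains an element $F$ of weight $1$ and
symbol $T-1$. This is a form of Bondarko's semistability. After subtracting
the constant $F(1)$, we may assume that $F(1)=0$.

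\begin{lemma}\label{aligned}
Let $M$ be aligned.
\begin{enumerate}
\item[(i)] Any $f\in B$ of weight $s$ has symbol $(T-1)^s$, and
$v(f\cdot\rho_{m,0})=v(f)$.
\item[(ii)] If $M=L$, then $L/K$ has a Galois scaffolding.
\item[(iii)] For $0<a<q$, there is a $\xi_a$ in the augmentation ideal of
$K[\Gamma]$ whose leading term, as an operator on $\gr M$, is a power of $t$
times $\partial^{(a)}:X^j\mapsto\binom jaX^{j-a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq s<q$, the power $F^s$ has weight $s$ and symbol $(T-1)^s$. The
weights are distinct, so these powers form a basis of $B$ and their leading
terms cannot cancel. Since $[T^0](T-1)^s\neq0$, both (i) and (ii) follow
from \eqref{act}.

Expand an element of $\gr R$ over $\gr M$ in powers of $Y$, and also in
powers of $Y-X$. The coefficients of $Y^{q-1}$ and of $(Y-X)^{q-1}$ agree.
For the element $(Y-X)^{q-1-a}Y^j$, this coefficient is
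$\binom jaX^{j-a}$. So a scalar multiple of $F^{q-1-a}$ has the leading term
required in (iii). Since $\partial^{(a)}1=0$, subtracting the augmentation
does not change that leading term.
\end{proof}

Call $\Phi\in R$ a {\em cocycle modulo $K$} if $\Phi(1)=0$ and
$$\Phi(\sigma\tau)-\Phi(\sigma)-\sigma\Phi(\tau)\in K
\quad\text{for all }\sigma,\tau\in\Gamma.$$
Examples are the function $\Delta$ of \S2, the elements
$1\otimes y-y\otimes1$, and the elements of $B$ that vanish at $1$.

\begin{lemma}\label{cocycle}
Let $M$ be aligned, and let $\Phi$ be a cocycle modulo $K$ with weight $k$
and symbol $\varphi$. Then $\varphi_0=0$, and
\begin{equation}\label{rel}
\binom{s+a}{a}\varphi_{s+a}=\binom{k-a}{s}\varphi_a
\end{equation}
for all $0<a<q$ and $0\leq s<q$ with $s+a\not\equiv k\bmod q$.
\end{lemma}
\begin{proof}
Evaluation at $1\in\Gamma$ induces $Y\mapsto X$, so $\varphi_0=0$. Let $y_a$
be the value of $(1\otimes\xi_a)\Phi$ at $1$. We have
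$((1\otimes\tau)\Phi)(\sigma)=\Phi(\sigma\tau)$, and $\xi_a$ has
augmentation $0$. So the cocycle condition gives
$(1\otimes\xi_a)\Phi-1\otimes y_a\in B$. Pass to $\gr R$, where $y_a$
contributes $\varphi_aX^{k-a}$. By Lemma~\ref{aligned}(i),
$$\sum_s\binom{s+a}a\varphi_{s+a}(T-1)^s-\varphi_aT^{k-a}$$
is a multiple of $(T-1)^{s_0}$, where $s_0\equiv k-a\bmod q$. Now compare
coefficients.
\end{proof}

Call $\varphi$ {\em admissible of weight $k$} if it satisfies \eqref{rel}
and $\varphi_0=\varphi_k=0$. These $\varphi$ form a vector space. For $k>0$
it contains
$$\psi_k=T^k-1-(T-1)^k.$$

\begin{lemma}\label{digits}
Let $\varphi$ be admissible of weight $k$, and let
$\Lambda=\{l:\varphi_{p^l}\neq0\}$.
\begin{enumerate}
\item[(i)] If $\varphi_s\neq0$, then every nonzero digit of $s$ has its
position in $\Lambda$. In particular, $\varphi=0$ if $\Lambda$ is empty.
\item[(ii)] $\varphi$ is a multiple of $\psi_k$, unless $k$ is $0$, $p^l$,
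or $p^l+p^{l'}$ with $l\neq l'$.
\item[(iii)] Suppose that $\varphi\neq0$ and $\varphi^p\in\bF(T-1)^{k'}$,
where $k'$ is the least residue of $pk$ modulo $q$. Then there is an $l<m$
with
$$\Lambda\subseteq\{l,m-1\},\qquad k\equiv p^l\bmod q/p,\qquad k\neq p^l.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{rel} with $a=p^l$. Now let $l\in\Lambda$, and take
$a=p^l$ in \eqref{rel}, first with $s=(p-1)p^l$ and then with $s=p^{l'}$.
Reading digits modulo $q$, and using (i), we obtain two rules.
\begin{enumerate}
\item[(A)] Either $k_{(l)}\neq0$, or $k\equiv p^{l+1}\bmod q$.
\item[(B)] If $l'\neq l$, $k\neq p^l+p^{l'}$ and $(k-p^l)_{(l')}\neq0$, then
$l'\in\Lambda$.
\end{enumerate}

For (ii), let $l'$ be the position of the lowest nonzero digit of $k$. After
subtracting a multiple of $\psi_k$, we may assume that $l'\notin\Lambda$. If
$l\in\Lambda$, then $l>l'$ by (A), and then $l'\in\Lambda$ by (B). So
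$\Lambda$ is empty.

For (iii), we have $\varphi^p=\sum_{s<q/p}\varphi_s^p(T-1)^{ps}$. So any
$l\in\Lambda$ with $l<m-1$ satisfies $k\equiv p^l\bmod q/p$. There is at
most one such $l$. If there is none, then $\Lambda=\{m-1\}$. In that case
(B) shows that either $k=p^l+q/p$ for some $l<m-1$, or $k\equiv0\bmod q/p$
and we may take $l=m-1$. Finally suppose that $k=p^l$. Then
$l\notin\Lambda$, since $\varphi_k=0$. So $\Lambda=\{m-1\}$ and $l<m-1$,
contrary to (A).
\end{proof}

Part (ii) shows that a scaffolding comes with some precision. Let $\euc$ be
the least positive integer that is congruent modulo $N$ to $(1-k)b$, for
some $k<N$ of the form $0$, $p^l$, or $p^l+p^{l'}$ with $l\neq l'$. The last
step of the next proof is a version of the sufficiency arguments in
\cite{Bon02,BCE}.

\begin{proposition}\label{sufficient}
If $L$ is aligned, $u\leq\euc$, and \eqref{num} holds, then $\euP_L^h$ is
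free.
\end{proposition}
\begin{proof}
Take $M=L$. Consider pairs $F\in B$, $y\in L$ with $F(1)=0$ and
$v(y-x)>v(x)$, for which
$$\Phi=1\otimes y-y\otimes1-F\quad\text{satisfies}\quad c=v(\Phi)-v(x)>0.$$
Such pairs exist. We claim that one of them has $c\geq u$. If not, choose
$c$ maximal. Let $\Phi$ have weight $k$ and symbol $\varphi$. Changing $F$
by a multiple of $F^k$, we make $\varphi$ admissible. If $k>0$ and $\varphi$
were a multiple of $\psi_k$, we could increase $c$ by changing $y$ and $F$
by multiples of $x^k$ and $F^k$. So $k$ is one of the exceptions in
Lemma~\ref{digits}(ii). Since $c\equiv(1-k)b\bmod N$, we get
$c\geq\euc\geq u$. This proves the claim.

The $F^s\cdot\rho$ have distinct valuations modulo $N$. So it suffices to
check the condition of Lemma~\ref{test} for $\xi=t^eF^s$. Let
$D=w(\xi\rho)\geq-u$ and $a=N-1-s$. Then $D\equiv ab\bmod N$. By
\eqref{act}, the difference between $\xi$ and
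$t^e(1\otimes y-y\otimes1)^s$ raises valuations by at least $D+c\geq0$. It
remains to show that for $z\in I$, each nonzero term
$$t^e\binom s{a'}(-y)^{s-a'}\Tr(y^{a'}z)$$
lies in $I$. For such a term, $a$ and $a'$ add without carry. Put
$D'=v(\Tr(y^{a'}z))-a'v(y)$. Then $D'\equiv a'b\bmod N$, and
$D'\geq w(z)\geq-u$ by \eqref{trace}. The term has $w=D+D'$, which is at
least $-u$ by \eqref{num}.
\end{proof}

\section{Extensions without Galois scaffolding}

Assume in this section that $L$ is not aligned. The field $K_1$ is aligned,
because $1\otimes x_1-x_1\otimes1$ takes its values in $\bF_p$. So we may
choose $m\geq1$ such that $M=K_m$ is aligned and $K_{m+1}$ is not. Keep the
notation of \S3, and put
$$i=n-m-1.$$

Choose $\Phi\in\Delta+B$ of largest valuation. We may assume that
$\Phi(1)=0$. As a function on $\Gal(K_{m+1}/K)$, the element
$1\otimes x_{m+1}-x_{m+1}\otimes1-\Phi$ takes its values in $K$. Since
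$K_{m+1}$ is not aligned, we must have $v(\Phi)\leq v(x_{m+1})$. Equality is
impossible, as $v(x_{m+1})\notin v(M^\times)$. Thus
$$\lambda=v(x_{m+1})-v(\Phi)>0.$$
Let $\Phi$ have weight $k$ and symbol $\varphi$. After subtracting a
multiple of $F^k$, we may assume that $\varphi$ is admissible. It remains
nonzero, by the choice of $\Phi$.

\begin{lemma}\label{loss}
The conclusion of Lemma~\ref{digits}{\rm(iii)} holds for some $l<m$. With
$j=l+i+1$, we have $0\leq i<j\leq n-1$ and
\begin{equation}\label{lambda}
\lambda\equiv(kp^{i+1}-p^i)b\equiv(p^j-p^i)b+\kappa p^{n-1}\bmod N
\end{equation}
for some $1\leq\kappa\leq p-1$.
\end{lemma}
\begin{proof}
We have $\Delta^p-\Delta=1\otimes\beta_{m+1}-\beta_{m+1}\otimes1$. Hence
$$\Phi^p-\Phi-(1\otimes\beta_{m+1}-\beta_{m+1}\otimes1)\in B.$$
Since $v(\Phi)<v(x_{m+1})<0$, both $\Phi$ and $\beta_{m+1}$ have valuation
greater than $pv(\Phi)$. So $\varphi^p$ is either zero or the symbol of an
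element of $B$ of weight congruent to $pk$. By Lemma~\ref{aligned}(i),
Lemma~\ref{digits}(iii) applies. Then \eqref{lambda} follows from
$v(\Phi)\equiv kv(x_m)\bmod N$.
\end{proof}

Next we determine where this loss of valuation is visible. For $0\leq s<q$,
let $s^*$ be the least residue of $s+k$ modulo $q$, and put
$$P_s=\varphi\,(T-1)^s+\gamma\,(T-1)^{s^*},$$
where $\gamma\in\bF$ is chosen so that $[T^0]P_s=0$. For $0\leq a<N$, write
$a=a^\flat+p^{i+1}\bar a$ with $0\leq a^\flat<p^{i+1}$ and $0\leq\bar a<q$.

\begin{lemma}\label{visible}
Suppose that $a^\flat$, $a'^\flat$ and $p^i$ add without carry, and that
$[T^{\bar a'}]P_{q-1-\bar a}\neq0$. Then $\delta(a,a')\geq\lambda$.
\end{lemma}
\begin{proof}
Put $c=a_{(i)}$ and $c'=a'_{(i)}$, so that $c+c'+1<p$. By
Lemma~\ref{descent}, it suffices to show that
$\delta_{m+1}(c+p\bar a,c'+p\bar a')\geq\lambda$.

Let $f\in B$ correspond to $\Theta_{m,\bar a}$. By Lemma~\ref{aligned}(i),
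$v(f)=v(\rho_{m,\bar a})$, and $f$ has weight $s=q-1-\bar a$ and symbol
$(T-1)^s$. By \eqref{vander} and \eqref{lift}, there is an $f'\in B$ such
that for all $y\in M$,
$$\Theta_{m+1,p\bar a}(e_0y)\equiv
e_0\,(f\cdot y)+e_1\,((\Phi f+f')\cdot y)\bmod\nu^2K_{m+1}.$$
For $y=\rho_{m,0}$ the left side is $e_0\rho_{m,\bar a}$. Hence
$(\Phi f+f')\cdot\rho_{m,0}=0$. Lemma~\ref{aligned}(i) and \eqref{act} now
give $v(f')\geq v(\Phi)+v(f)$, and show that the part of $\Phi f+f'$ in
degree $v(\Phi)+v(f)$ is given by $P_s$.

The coefficient of $e_{c+c'+1}$ in
$\Theta_{m+1,c+p\bar a}\rho_{m+1,c'+p\bar a'}$ is
$(\Phi f+f')\cdot\rho_{m,\bar a'}$. By hypothesis and \eqref{act}, its
valuation is
$$v(\Phi)+v(\rho_{m,\bar a})+v(\rho_{m,\bar a'})-v(\rho_{m,0}).$$
Since $v(e_c)+v(e_{c'})-v(e_0)-v(e_{c+c'+1})=v(x_{m+1})$, the result
follows.
\end{proof}

\begin{proposition}\label{spread}
There are integers $0\leq a_0,a_0'<N$, with nonzero digits only in positions
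$j$ and $n-1$, such that
$$\delta(a_0+c,\,a_0'+c')\geq\lambda$$
whenever $0\leq c,c'<N$ add without carry and have zero digits in positions
$i$, $j$ and $n-1$.
\end{proposition}
\begin{proof}
Let $a_0$ have the digit $p-1$ in positions $j$ and $n-1$ (which may
coincide). Then $s=q-1-\bar a_0-\bar c$ has zero digits in positions $l$ and
$m-1$, while $k$ has zero digits in all other positions. So $s^*=s+k$, and
$$P_s=\bigl(\varphi+\gamma(T-1)^k\bigr)\,(T-1)^s.$$
By Lemma~\ref{digits}, the exponents of $T$ in the first factor have their
nonzero digits in positions $l$ and $m-1$. The exponents in the second
factor have zero digits there. So each coefficient of $P_s$ is the product
of one coefficient from each factor.

In particular $\gamma$ does not depend on $c$. The first factor is nonzero,
because $\varphi\neq0$ and $\varphi_k=0$. Choose $a_0'=p^{i+1}\bar a_0'$ so
that $T^{\bar a_0'}$ occurs in it. Since $c$ and $c'$ add without carry,
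$T^{\bar c'}$ occurs in the second factor. Now apply Lemma~\ref{visible}.
\end{proof}

In particular, \eqref{scaf} fails. Together with Lemma~\ref{aligned}(ii),
this shows that {\em $L/K$ has a Galois scaffolding if and only if $L$ is
aligned.}

\section{The exceptional set}

Let $\|\cdot\|$ denote the distance to the nearest integer. For an integer
$b$ prime to $p$, with $p^{\ell-1}\leq b<p^\ell$, put
$g=\lfloor(\ell-1)/16\rfloor$ and $\epsilon=p^{-3g}$. Call $b$
{\em regular} if $\ell\geq49$ and the following hold.
\begin{enumerate}
\item[(R1)] $\|b\gamma\|\geq p\epsilon$ whenever $\gamma$ is a sum of one,
two or three terms $\pm p^{-e}$, with distinct exponents $e\geq1$ of which
the least is at most $\ell$.
\item[(R2)] $\|Db/p^{4gy+1}\|\geq p^{-4g}$ for all integers $1\leq y\leq4$
and $1\leq D\leq6/\epsilon$.
\end{enumerate}
Let $\cE$ be the set of positive integers prime to $p$ that are not regular.

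\begin{lemma}\label{count}
$\cE$ has $O(x^{16/17})$ elements below $x$, where the constant depends only
on $p$.
\end{lemma}
\begin{proof}
Let $\gamma\notin\mathbb Z$ have denominator dividing $p^e$. Among the
integers $b<p^e$ prime to $p$, at most $2\eta p^e$ satisfy
$\|b\gamma\|<\eta$. Indeed, if $\gamma$ has exact denominator $p^{e'}$, then
$b\gamma$ is a nonzero multiple of $p^{-e'}$ modulo $1$, and each value is
taken at most $p^{e-e'}$ times.

Fix $\ell\geq49$. Then $6/\epsilon\leq p^{4g}$ and $16g+1\leq\ell$. So (R2)
fails for at most $48p^{\ell-g}$ values of $b$.

Suppose that (R1) fails for $\gamma$. At most two of its exponents exceed
$\ell$. So for some $y\in\{0,1,2\}$, no exponent lies in
$(\ell+yg,\ell+(y+1)g]$. Let $\gamma'$ be the sum of the terms with
$e\leq\ell+yg$. Then $\gamma'\notin\mathbb Z$, and
$\|b\gamma'\|<p\epsilon+2p^{-(y+1)g}$. For given $y$ and $\gamma'$, the
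number of such $b$ is at most
$$2p^{\ell+yg}\bigl(p^{1-3g}+2p^{-(y+1)g}\bigr)\leq4p^{\ell+1-g}.$$
There are $O(\ell^3)$ pairs $(y,\gamma')$. So $\cE$ has
$O(\ell^3p^{15\ell/16})$ elements with $\ell$ digits.
\end{proof}

\begin{lemma}\label{regular}
Let $b<N$ be regular.
\begin{enumerate}
\item[(i)] Any $\lambda>0$ with
$\lambda\equiv(p^j-p^i)b+\kappa p^{n-1}\bmod N$, where $0\leq i<j\leq n-1$
and $1\leq\kappa\leq p-1$, satisfies $\lambda\geq\epsilon N$.
\item[(ii)] $\euc\geq\min(b,\epsilon N)$.
\item[(iii)] Given positions $i,j$ and integers $z,z'$, there are
$0\leq c,c'<N$ that add without carry, have zero digits in positions $i$,
$j$ and $n-1$, and satisfy
$$r(cb+z)+r(c'b+z')<\epsilon N.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $n-j>\ell$, then $0<(p^j-p^i)b<p^{n-1}$, and so $\lambda>p^{n-1}$.
Otherwise we use
$$p\lambda/N\equiv b\,(p^{j+1-n}-p^{i+1-n})\bmod1.$$
Here (R1) gives the result, unless $j=n-1$ and $n-1-i>\ell$. In that case
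$p\lambda/N>1-1/p$.

(ii) Let $c>0$ and $c\equiv(1-k)b\bmod N$, with $k$ as in the definition of
$\euc$. If $k\leq1$, then $c\geq b$. If $k>1$, then $\gamma=(k-1)/N$ is a
sum of at most three terms $\pm p^{-e}$ with distinct exponents. Either (R1)
applies, or $0<b\gamma<1/p+1/p^2$ and $c>N/4$.

(iii) For $1\leq y\leq4$, consider the integers $c=p^{n-1-4gy}c_0$ with
$0\leq c_0<p^{4g}$. They occupy four disjoint blocks of positions below
$n-1$, and two of these blocks avoid $i$ and $j$. So it suffices to show
that in each block, the numbers $cb/N=c_0\theta$, where
$\theta=b/p^{4gy+1}$, meet every interval of length $\epsilon/2$ modulo $1$.

By Dirichlet's theorem there is a reduced fraction $A/D$ with
$1\leq D\leq p^{4g}$ and $|D\theta-A|<p^{-4g}$. By (R2), $D>6/\epsilon$.
Modulo $1$, every multiple of $1/D$ lies within $p^{-4g}\leq1/D$ of some
$c_0\theta$ with $c_0<D$. Since $3/D<\epsilon/2$, we are done.
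\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be regular. Suppose that $L/K$ has no Galois scaffolding, so that
\S4 applies. By Lemmas \ref{loss} and \ref{regular}(i),
$\lambda\geq\epsilon N$. Take $a_0,a_0'$ from Proposition~\ref{spread}, and
apply Lemma~\ref{regular}(iii) with $z=a_0b+u$ and $z'=a_0'b+u$. Then
$a=a_0+c$ and $a'=a_0'+c'$ satisfy
$$r(ab+u)+r(a'b+u)<\epsilon N\leq\lambda\leq\delta(a,a').$$
This violates \eqref{ineq}, whatever $u$ is. So no ideal is free.
Conversely, if there is a scaffolding, then $\euP_L^b$ is free by
Proposition~\ref{sufficient} with $u=0$. This proves (i).

The conditions in (iii) are necessary, by (i) and
Proposition~\ref{necessary}. Suppose that they hold. Then \eqref{num} and
Lemma~\ref{regular}(iii), with $z=z'=u$, give $u<\epsilon N$. If
$b>p^{9n/10}$, then $3g\geq\ell/9>n/10$, so $b>\epsilon N>u$. Thus in the
first two cases $u\leq\min(b,\epsilon N)\leq\euc$, and
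Proposition~\ref{sufficient} applies. If $G$ is elementary abelian, then
$L/K$ has a scaffold of infinite precision
\cite[proof of Prop.~4.8]{Kea}. For such a scaffold, \eqref{num} implies
freeness by \cite[Thm.~3.1]{BCE}. This proves (iii), and (ii) is a special
case.
\end{proof}

\section{Valuation rings of abelian extensions}

In this section $p\geq5$, $G$ is abelian and $u=b$. A symmetry of $P_s$ will
take the place of Lemma~\ref{regular}(iii). In the next two lemmas $L$ is
not aligned, and we use the notation of \S4.

\begin{lemma}\label{cobound}
If $k\neq0$, then $\varphi$ is a multiple of $\psi_k$.
\end{lemma}
\begin{proof}
By Lemmas \ref{digits} and \ref{loss}, only the case $k=a+a'$ remains, with
$a=p^l$, $a'=q/p$ and $l<m-1$. The element $y_a$ in the proof of
Lemma~\ref{cocycle} differs from $\tilde\xi_ax_{m+1}$ by an element of $K$.
Since $G$ is abelian, $\xi_{a'}y_a=\xi_ay_{a'}$. In $\gr M$ this says that
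$\varphi_a=\varphi_{a'}$. So $\varphi-\varphi_a\psi_k=0$, by
Lemma~\ref{digits}(i).
\end{proof}

For $k\neq0$ we may therefore replace $\varphi$ by $T^k-1$ in the definition
of $P_s$. Let $J=[J_0,\,J_0+1/p-1/p^2)$, where
$$J_0=\begin{cases}
1-2/p&\text{if $k=0$ or $k$ is odd,}\\
0&\text{if $k=(p-1)q/p$,}\\
1/p&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{parity}
Suppose that $s$ is an integer such that $s/N\in J$, $r(-sb)\leq\lambda$,
and $1+p^i$ can be subtracted from $s$ without borrowing. Then $\euO_L$ is
not free.
\end{lemma}
\begin{proof}
Let $a=N-1-s$ and $a'=r(s-1-p^i+kp^{i+1})$. Then $a^\flat$, $a'^\flat$ and
$p^i$ add without carry. Moreover $q-1-\bar a=\bar s$ and
$\bar a'=\bar s^*$. By \eqref{lambda},
$$r(ab+b)+r(a'b+b)=r(-sb)+r(\lambda+sb)\leq\lambda.$$
By \eqref{ineq} and Lemma~\ref{visible}, it suffices to show that
$C=[T^{\bar s^*}]P_{\bar s}$ is nonzero. Put $U=T^{q/p}$.

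If $k=0$, then $\Lambda=\{m-1\}$ and the top digit of $\bar s$ is $p-2$. Up
to a scalar,
$$P_{\bar s}=\bigl((U-1)^{p-1}+(U-1)^{p-2}\bigr)(T-1)^{\bar s-(p-2)q/p},$$
and $C=2$.

Let $k\neq0$, and put
$$A=[T^0]\,(T^k-1)(T-1)^{\bar s}
=(-1)^{\bar s}\left((-1)^{q-k}\binom{\bar s}{q-k}-1\right).$$
Reversing the coefficients of $(T^k-1)(T-1)^{\bar s}$ multiplies it by
$(-1)^{\bar s+1}$. Hence
$$C=-\bigl((-1)^{\bar s}+(-1)^{\bar s^*}\bigr)A.$$
By Lemma~\ref{loss}, either $k=k_1q/p$ with $2\leq k_1<p$, or
$k=p^l+k_1q/p$ with $l<m-1$ and $1\leq k_1<p$.

Suppose that $k$ is even. Then $k=(p-1)q/p$ or $k/q\leq1-2/p+1/p^2$. In both
cases the choice of $J$ gives $\bar s+k<q$. So $\bar s^*=\bar s+k$,
$A=\pm1$ and $C=\pm2$.

Suppose that $k$ is odd. Then $k_1\geq2$, so $\bar s^*=\bar s+k-q$ and
$C=\pm2\bigl(\binom{\bar s}{q-k}-1\bigr)$. If $k=k_1q/p$, the binomial
coefficient is $\binom{p-2}{p-k_1}=1-k_1\neq1$. Otherwise it is zero,
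because $q-k$ has the digit $p-1$ in position $m-2$ and $\bar s$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
We first check that $\euc\geq b$. Otherwise $0<r(kb)<b$ for some $k=p^l$ or
$k=p^l+p^{l'}$ with $l<l'$. Then $kb>N$. Also $p^l<b$, since $p^l$ divides
$r(kb)$. So $k=p^l+p^{l'}$, with $p^{l'}>N/2b>p^lb$. But then
$r(kb)\equiv p^lb\bmod p^{l'}$ forces $r(kb)\geq b$. Thus $\euc\geq b$, and
sufficiency follows from Proposition~\ref{sufficient}.

By Proposition~\ref{necessary}, it remains to show that $\euO_L$ is not free
when $L$ is not aligned. We claim that $\lambda\geq3b$. If $p^jb<p^{n-1}$,
then $\lambda>p^{n-1}$ by \eqref{lambda}. Otherwise note that
$p^i\mid\lambda$ and $p^j\mid\lambda+p^ib$. So
$\lambda(1+b)\geq p^j\geq p^{n-1}/b\geq4b^2$, and the claim follows.

Consider the integers $\mu$ with $\mu/b$ in the interior of $J$. They are
consecutive, and there are at least $b(p-1)/p^2-1$ of them. For such a
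$\mu$, let $s$ be $\lfloor\mu N/b\rfloor$ or one of its two predecessors.
Then $s/N\in J$, since $\mu/b-J_0\geq1/(pb)$. Also $r(-sb)<3b\leq\lambda$.

If $i=0$, one of these three values of $s$ satisfies Lemma~\ref{parity}. If
$i>0$, the same is true provided that the fractional part of $\mu q/b$ is at
least $\eta=(p+1)/p^2$. Indeed, the residue of $\lfloor\mu N/b\rfloor$
modulo $p^{i+1}$ is then greater than $p^i$.

So suppose that all these fractional parts are less than $\eta$. As
$\eta<1/2$, they form an arithmetic progression, and
$$\bigl(b(p-1)/p^2-2\bigr)\,\|q/b\|<\eta.$$
Since $b\geq10p$ and $p\geq5$, this forces $\|q/b\|<2/b$. Thus
$q\equiv\pm1\bmod b$. If $q\equiv-1$, the fractional parts are
$1-\mu/b>\eta$. If $q\equiv1$, they are $\mu/b$, and the largest is at least
$\eta$ unless $J_0=0$. We are left with the case
$$k=(p-1)q/p,\qquad b\mid q-1.$$

Suppose that $b<q-1$. By \eqref{lambda}, $\lambda\geq p^i(q-b)>p^ib$. Take
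$s=p^{i+1}(q-1)/b-1$. Then $s/N<1/b$ and $r(-sb)=p^{i+1}+b\leq\lambda$. The
last $i+1$ digits of $s$ are all $p-1$. So Lemma~\ref{parity} applies.

Finally suppose that $b=q-1$. Take
$a=a'=p^{n-1}+p^{n-1-m}+\cdots+p^e$, where $0\leq e<m$. Then
$r(ab+b)=b-p^e$ and $\bar a=q/p$. Since $p\geq5$, the integers $a^\flat$,
$a'^\flat$ and $p^i$ add without carry. Moreover
$$P_{q-1-\bar a}=\bigl((U-1)^{p-3}-(U-1)^{p-1}\bigr)(T-1)^{q/p-1},$$
in which $U=T^{q/p}$ has coefficient $2$. By Lemma~\ref{visible},
$\delta(a,a')\geq\lambda\geq3b$. This violates \eqref{ineq}.
\end{proof}

\section{Characteristic zero, and examples}

The passage to characteristic $0$ uses the close local fields of Krasner and
Deligne \cite{Del}.

\begin{proof}[Proof of Corollary \ref{zero}]
Identify $\euO_K/p\euO_K$ with a quotient of $\bF[[t]]$. Lift the reduction
of an Eisenstein polynomial for $L/K$ to $\bF[[t]]$, and let $L'/\bF((t))$
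be the extension that it defines. Then $\euO_L$ and $\euO_{L'}$ agree modulo
the $v(p)$th powers of their maximal ideals. Since $v(p)>2d$, Hensel's Lemma
lifts the $N$ roots to distinct roots in $L'$, with an error of valuation at
least $v(p)-d\geq d+2N$. So $L'$ is Galois, with the same group and the same
ramification numbers, and there is a $G$-isomorphism
$$\euO_L/\euP_L^{d+2N}\cong\euO_{L'}/\euP_{L'}^{d+2N}$$
compatible with the base rings.

We check that this quotient determines both of our properties. Let $\pi_K$
be a prime element of $K$. If $\xi\in\euO_K[G]$ is not divisible by $\pi_K$,
then it has valuation at most $0$ in $L\otimes_KL$. The equality case of
\eqref{act} uses only the formula for the trace of an ideal. In either
characteristic, it gives a $z$ with $v(\xi z)-v(z)\leq d-N+1$. It follows
that \eqref{scaf} can be tested modulo $\euP_L^{d+1}$.

It also follows that $\mathfrak a=\pi_K^e\euA_h$ lies in $\euO_K[G]$, where
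$e=\lfloor d/N\rfloor$. So
$\mathfrak a=\{\xi\in\euO_K[G]:\xi\euP_L^h\subseteq\pi_K^e\euP_L^h\}$.
Freeness means that $\mathfrak a\eta=\pi_K^e\euP_L^h$ for some
$\eta\in\euP_L^h$. By Nakayama's Lemma this depends only on
$\euP_L^h/\pi_K^{e+1}\euP_L^h$. For $0\leq h<N$, that module is a
subquotient of $\euO_L/\euP_L^{d+2N}$.
\end{proof}

That a free ideal does not always force a scaffolding was shown in
\cite{Bon07}. The following family shows that even for $\euO_L$, and for
every $p$, infinitely many values of $b$ have to be excluded from
Theorem~\ref{main}.

\begin{lemma}
Let $Q\geq3$ be a power of $p$, let $N=Q^2$, and suppose that
$\bF_N\subseteq\bF$. There is an elementary abelian extension of degree $N$,
with the single break $b=Q-1$, that has no Galois scaffolding and whose
valuation ring is free.
\end{lemma}
\begin{proof}
Let $L=\bF((\pi))$ and $y=\pi^{-Q}(1+\pi)$. For $\omega\in\bF_N$, the
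substitution $\pi\mapsto\pi(1+z)$ sends $y$ to $y+\omega$ exactly when
$$z=\omega\pi^b+z^Q(1+\pi+\omega\pi^Q)/\pi.$$
This has a unique solution in $\euP_L^b$, and
$z\equiv\omega\pi^b\bmod\euP_L^{Qb-1}$. So $G=\bF_N$ acts on $L$ with the
single break $b$. Let $K=L^G$, and let $t$ be the norm of $\pi$. Then
$t/\pi^N\equiv1\bmod\euP_L^{Qb-1}$.

The element $F=1\otimes y-y\otimes1$ lies in $B$. It has weight $k=N-Q$ and
symbol $T^k-1$, which vanishes at $T=1$ to order $Q<k$. By
Lemma~\ref{aligned}(i), $L$ is not aligned.

Let $S\subseteq L\otimes_KL$ be the ring generated by
$\euO_L\otimes\euO_L$, by $(\pi^{-1}\otimes\pi)^{\pm Q}$, and by all
elements of valuation at least $b$. For $z\in\euO_L$, the valuation of
$\Tr(\pi^{Qe}z)$ is a multiple of $Q$ and is at least $Qe+(N-1)b$. So it is
at least $Qe+Nb$. Together with \eqref{act}, this shows that
$t^{-b}S\cdot\euO_L\subseteq\euO_L$.

We have $F\in\pi^{-Q}S$. Since $y^Q=\pi^{-N}+\pi^{-Qb}$, our estimate for
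$t$ gives $F^Q\in\pi^{-Qb}S$. So for $s=s'+Qs''$ with $0\leq s',s''<Q$, we
have $F^s\in\pi^{-sb-s'}S$. Put $d_s=\lceil sb/N\rceil$. Then $Nd_s-sb$ is
nonnegative and congruent to $s'$ modulo $Q$. So $t^{d_s}F^s\in S$, and
$\xi_s=t^{d_s-b}F^s$ lies in $\euA_0$.

Since $v(\Tr\pi^b)=Nb$, the element $\xi_s\cdot\pi^b$ is a unit of $\euO_K$
times $t^{d_s}y^s$, plus a $K$-linear combination of lower powers of $y$.
The basis $1,y,\ldots,y^{N-1}$ has unit discriminant. So the discriminant of
the $\xi_s\cdot\pi^b$ has $t$-adic order $2\sum_sd_s=(b+1)(N-1)$. This is
the order of the discriminant of $\euO_L$. Hence $\euO_L=\euA_0\pi^b$.
\end{proof}

\end{document}
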